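\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cov}{cov}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Continuous surjections and the Menger property]{Continuous surjections of function spaces and the Menger property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupski proved that the Menger property of a space $X$ is preserved by linear homeomorphisms of $C_p(X)$. We show that for metrizable $X$ neither linearity nor injectivity is needed: if $C_p(Y)$ is a continuous image of $C_p(X)$ and $X$ is Menger, then so is $Y$. The same holds for the properties of Hurewicz and Scheepers. Moreover, a separable metrizable space $X$ is Menger exactly when $C_p(X)$ does not map continuously onto $C_p(\omega^\omega)$. If metrizability is weakened to having a countable network, the preservation theorem becomes false, and its restriction to linear surjections becomes independent of \textsf{ZFC}.
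\end{abstract}

\subjclass[2020]{Primary: 54C35, 54D20, Secondary: 03E17, 46E10, 54H05}
\keywords{Function space, $C_p(X)$ space, continuous surjection, Menger space, Hurewicz space, Scheepers space, well-founded tree}

\maketitle

\section{Introduction}

We study which maps of $C_p(X)$ onto $C_p(Y)$ carry the Menger property from $X$ to $Y$. Here $X$ and $Y$ are nonempty Tychonoff spaces, and $C_p(X)$ (resp., $C_k(X)$) is the set $C(X)$ of continuous real functions on $X$ with the pointwise (resp., compact-open) topology.

Arhangel'skii \cite[Problem II.2.8]{Arh} raised this question for homeomorphisms. After partial results of Zdomskyy \cite{Z2} and Sakai \cite{Sa}, Krupski \cite[Theorem 1.1]{K} settled the linear case.

\begin{thrm}[Krupski]\label{Krupski}
If there is a linear homeomorphism of $C_p(X)$ onto $C_p(Y)$ and $X$ is Menger, then $Y$ is Menger.
\end{thrm}

Our main result says that for metrizable $X$ any continuous surjection suffices. Nothing is assumed about $Y$.

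\begin{thrm}\label{main}
Let $X$ be metrizable and suppose that $C_p(Y)$ is a continuous image of $C_p(X)$, or merely of $C_k(X)$. If $X$ is Menger (resp., Scheepers, Hurewicz), then so is $Y$.
\end{thrm}

A space $X$ is \textit{Menger} (resp., \textit{Scheepers}, \textit{Hurewicz}) if, given open covers $\mathscr U_n$, $n\in\omega$, one can select finite $\mathscr V_n\subseteq\mathscr U_n$ so that the sets $\{n:x\in\bigcup\mathscr V_n\}$, $x\in X$, are infinite (resp., have all their finite intersections infinite, are cofinite). In the Menger case it is equivalent to require only that $\bigcup_n\mathscr V_n$ covers $X$, as one sees by splitting $\omega$ into infinitely many infinite sets. A space has a property \textit{projectively} if all its separable metrizable continuous images have it.

The model for Theorem \ref{main} is Christensen's theorem \cite{Ch}: a separable metrizable space $X$ is $\sigma$-compact if and only if $C_p(X)$ is a continuous image of a Polish space. Polish spaces are the complements of $\sigma$-compact sets in metrizable compacta, so the next result is its counterpart for the Menger property. It also provides a single test space.

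\begin{thrm}\label{char}
For a separable metrizable space $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is Menger.
\item $C_p(X)$ is a continuous image of the complement of a Menger subset of a metrizable compactum.
\item There is no continuous map of $C_p(X)$ onto $C_p(\omega^\omega)$.
\end{enumerate}
\end{thrm}

The three cases of Theorem \ref{main} come from one statement. For $a,b\in\RR^\omega$ write $a\le^*b$ if $a(n)\le b(n)$ for almost all (i.e., all but finitely many) $n$. We say that $X$ \textit{dominates} $Y$ if for every continuous $h:Y\to\RR^\omega$ there is a continuous $\hat h:X\to\RR^\omega$ such that
$$\forall y\in Y\ \ \exists x\in X\quad h(y)\le^*\hat h(x).$$

\begin{thrm}\label{dom}
Assume one of the following:
\begin{enumerate}[(a)]
\item $X$ is separable metrizable and $C_p(Y)$ is a continuous image of $C_k(X)$.
\item $C_p(Y)$ embeds topologically in $C_p(X)$; this holds, e.g., if some continuous surjection $C_p(X)\to C_p(Y)$ has a continuous right inverse.
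\end{enumerate}
Then $X$ dominates $Y$. In particular, if $X$ is projectively Menger (resp., Scheepers, Hurewicz), then so is $Y$.
\end{thrm}

Case (a) is the one behind Theorem \ref{main}. Case (b) records what the method gives for arbitrary spaces. It contains \cite[Theorems 1.5 and 1.6]{K} and Osipov's theorem \cite{Os} that homeomorphisms of function spaces preserve the projective Hurewicz property. Combined with Velichko's theorem \cite{Ve} that linear homeomorphisms preserve the Lindel\"of property, it yields Theorem \ref{Krupski}.

One would like to remove metrizability from Theorem \ref{main}. This is impossible, as the case $Y=\omega^\omega$ of the following proposition shows.

\begin{prop}\label{countable}
If $Y$ has a countable network, then there are a compact space $K$ and a countable space $N$ such that both $C_p(K)$ and $C_p(N)$ map continuously onto $C_p(Y)$.
\end{prop}

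For linear surjections the answer depends on the axioms.

\begin{thrm}\label{indep}
\begin{enumerate}[(a)]
\item Assume $\mathfrak u<\mathfrak g$. If there is a uniformly continuous map of $C_p(X)$ onto $C_p(Y)$ and $X$ is projectively Menger, then so is $Y$.
\item Assume $\cov(\mathcal M)=\mathfrak c$. There are a Menger space $X$ with a countable network, a non-Menger space $Y\subseteq\omega^\omega$, and an open continuous linear map of $C_p(X)$ onto $C_p(Y)$.
\end{enumerate}
Hence the statement ``if $X$ is a Menger space with a countable network and $C_p(Y)$ is a continuous linear image of $C_p(X)$, then $Y$ is Menger'' is independent of \textsf{ZFC}.
\end{thrm}

The proof in \cite{K} uses the support maps of a linear homeomorphism and of its inverse, which are not available here. We work instead with continuous functions on $Y$ indexed by well-founded trees. The diagonal argument in Lemma \ref{point} is of the kind used by Christensen \cite{Ch} for monotone maps between families of compact sets, and the construction that follows it is a variant of Hurewicz's classical scheme for finding a closed copy of the rationals.

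The Menger case of Theorem \ref{main} has a close order-theoretic relative. Let $\mathcal K(M)$ be the hyperspace of compact subsets of a separable metrizable space $M$. Gartside and Mamatelashvili \cite{GM} showed that $\mathcal K(\mathbb Q)$ is Tukey below $\mathcal K(M)$ if and only if $\mathcal K(M)$ is not hereditarily Baire. By a theorem of Gartside, Medini and Zdomskyy (see \cite{K1}), this happens if and only if the remainder of $M$ is not Menger. We do not use these results.

\section{Notation and auxiliary results}

The coordinates of a map $h$ into $\RR^\omega$ are denoted by $h_n$. We shall use the fact that $C_p(Y)$ has a countable network if and only if $Y$ has one \cite[I.1.3]{Arh}.

\subsection{Covering properties and domination}

\begin{lemma}\label{majorant}
A function $\kappa:Z\to\omega$ is majorized by a continuous real function in each of the following cases:
\begin{enumerate}[(i)]
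\item $Z$ is metrizable and $\kappa$ is locally bounded.
\item $\kappa(z)=\min\{k:z\in U_k\}$, where $(U_k)_{k\in\omega}$ is a cover of $Z$ by cozero sets.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), glue local bounds with a partition of unity. For (ii), choose continuous $w_k:Z\to[0,1]$ with $U_k=\{w_k>0\}$ and put $w=\sum_k2^{-k-1}w_k$. Then $0<w\le2^{-\kappa}$, so $\kappa\le1/w$.
\end{proof}

For $h:Z\to\RR^\omega$, $c\in\omega^\omega$ and $z\in Z$, let $I_z(h,c)=\{n:h_n(z)<c(n)\}$. The next lemma is well known and goes back to Hurewicz (cf.\ \cite{BCM}).

\begin{lemma}\label{comb}
A space $Z$ is projectively Menger (resp., Scheepers, Hurewicz) if and only if
\begin{itemize}
\item[$(*)$] for every continuous $h:Z\to\RR^\omega$ there is $c\in\omega^\omega$ such that the sets $I_z(h,c)$, $z\in Z$, are infinite (resp., have all their finite intersections infinite, are cofinite).
\end{itemize}
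If $Z$ is Lindel\"of, the word ``projectively'' may be omitted.
\end{lemma}
\begin{proof}
The covering property, applied to the covers $\{\{h_n<k\}:k\in\omega\}$, gives $(*)$. Conversely, let $Z$ be Lindel\"of and satisfy $(*)$. Refine given open covers $\mathscr U_n$ by cozero covers $(U_{n,k})_{k\in\omega}$, and take continuous $h_n$ with $h_n(z)\ge\min\{k:z\in U_{n,k}\}$. If $c$ is as in $(*)$, choose for each $k<c(n)$ a member of $\mathscr U_n$ containing $U_{n,k}$. This is the required selection.

Finally, $(*)$ passes to continuous images, and it holds for $Z$ whenever it holds for all continuous images of $Z$ in $\RR^\omega$. This gives the projective assertion.
\end{proof}

If $h(y)\le^*\hat h(x)$, then $I_x(\hat h,c)\setminus I_y(h,c)$ is finite. Hence we get:

\begin{cor}\label{transfer}
If $X$ dominates $Y$ and $X$ is projectively Menger (resp., Scheepers, Hurewicz), then so is $Y$.
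\end{cor}

\subsection{Trees}

Put $S=\omega^{<\omega}$. We write $|s|$ for the length of a sequence $s$, $s|n$ for its initial segment of length $n$, and $s\cat k$ for $s$ followed by $k$. A \textit{tree} is a nonempty subset of $S$ closed under initial segments. It is \textit{well-founded} if it has no infinite branch.

\begin{lemma}\label{Lambda}
There is a continuous map $\Lambda:\RR^S\to\RR^\omega$ such that $b\le^*\Lambda(a)$ whenever $b\in\omega^\omega$ and $a\in\RR^S$ satisfy $b(n)\le a(b|n)$ for almost all $n$.
\end{lemma}
\begin{proof}
For $a\in\RR^S$ and $n\in\omega$, the tree
$$R(a,n)=\{s\in S: s(i)\le|a(s|i)|+n\text{ for all }i<|s|\}$$
has finite nonempty levels. Let
$$\kappa_n(a)=\max\{s(n):s\in R(a,n),\ |s|=n+1\}.$$
If $a$ and $b$ are as in the statement, then for almost all $n$ the sequence $b$ is a branch of $R(a,n)$, and so $b(n)\le\kappa_n(a)$.

Suppose that $|a'(s)-a(s)|<1$ for the finitely many $s\in R(a,n+1)$ with $|s|\le n$. By induction on the length, every node of $R(a',n)$ of length at most $n+1$ lies in $R(a,n+1)$. Thus $\kappa_n$ is locally bounded, and we let $\Lambda_n$ be a continuous majorant of $\kappa_n$.
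\end{proof}

For $h:Y\to[0,\infty)^\omega$ and $y\in Y$ define $b_y\in\omega^\omega$ by $b_y(n)=\lfloor h_n(y)\rfloor$.

\begin{cor}\label{criterion}
Suppose that for every continuous $h:Y\to[0,\infty)^\omega$ there are $f_s\in C(X)$, $s\in S$, such that
\begin{equation}\label{goal}
\forall y\in Y\ \ \exists x\in X\quad b_y(n)\le f_{b_y|n}(x)\ \text{ for almost all }n.
\end{equation}
Then $X$ dominates $Y$.
\end{cor}
\begin{proof}
It suffices to consider nonnegative $h$. Put $\hat h_n(x)=\Lambda_n\big((f_s(x))_{s\in S}\big)+1$.
\end{proof}

\subsection{Constructing surjections}

For a countable $D\subseteq X$, let $C_D(X)$ be the subspace $\{f\upharpoonright D:f\in C(X)\}$ of $\RR^D$.

\begin{lemma}\label{Dugundji}
Let $\Theta:2^\omega\to\RR^D$ be an embedding and $A=\Theta^{-1}(C_D(X))$. If $C_p(Y)$ is a continuous image of $A$, then it is a continuous image of $C_p(X)$.
\end{lemma}
\begin{proof}
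The set $\Theta(A)$ is closed in the metrizable space $C_D(X)$, and $C_p(Y)$ is locally convex. By Dugundji's extension theorem \cite{Du}, a continuous surjection $\Theta(A)\to C_p(Y)$ extends continuously over $C_D(X)$. Compose the extension with the restriction map $C_p(X)\to C_D(X)$.
\end{proof}

\section{The parametrizing map}

\begin{defin}
A subset $H$ of a Polish space $P$ is a \textit{co-$X$ set} if $P\setminus H$ is the projection of an $F_\sigma$-subset of $P\times X$.
\end{defin}

\begin{prop}\label{param}
If $X$ is separable metrizable, then $C_k(X)$ is a continuous image of a co-$X$ set.
\end{prop}
\begin{proof}
Let $bX$ be a metrizable compactification of $X$, and give $C(bX)$ the supremum norm. Let $P$ consist of all $p=(u_j,v_j)_{j\in\omega}\in(C(bX)\times C(bX))^\omega$ such that
\begin{equation}\label{Cauchy}
|u_{j+1}v_j-u_jv_{j+1}|\le2^{-j}|v_jv_{j+1}|\quad\text{on $bX$, for all }j.
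\end{equation}
This is a closed condition, so $P$ is Polish. The sets $\{(p,x)\in P\times X:v_j(x)=0\}$ are closed. Therefore
$$H=\{p\in P:\text{no $v_j$ has a zero in }X\}$$
is a co-$X$ set. By \eqref{Cauchy}, the continuous functions $(p,x)\mapsto u_j(x)/v_j(x)$ converge uniformly on $H\times X$. Denote the limit by $\Psi(p)(x)$. It is jointly continuous, so $\Psi:H\to C_k(X)$ is continuous.

To see that $\Psi$ is onto, fix $f\in C(X)$ and $j\in\omega$. Let $O_j\supseteq X$ be the union of all nonempty open $W\subseteq bX$ with $\diam f(W\cap X)\le2^{-j-1}$. A partition of unity on $O_j$ subordinate to these sets gives $f_j\in C(O_j)$ with $|f_j-f|\le2^{-j-1}$ on $X$. Choose a nonnegative $w_j\in C(bX)$ with $O_j=\{w_j>0\}$. On $O_j$ put
$$v_j=\frac{w_j}{1+|f_j|},\qquad u_j=f_jv_j,$$
and let both functions vanish outside $O_j$. They are continuous because $|u_j|,|v_j|\le w_j$. Inequality \eqref{Cauchy} holds on $X$, hence on $bX$. So $p=(u_j,v_j)_j\in H$ and $\Psi(p)=f$.
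\end{proof}

\begin{lemma}\label{remainder}
Let $H\subseteq P$ be a co-$X$ set and let $bP$ be a metrizable compactification of $P$. If $X$ is Menger (resp., Polish), then $bP\setminus H$ is Menger (resp., analytic).
\end{lemma}
\begin{proof}
Let $P\setminus H$ be the projection of $\bigcup_jF_j$, with $F_j$ closed in $P\times X$. Write $bP\setminus P=\bigcup_jK_j$ with $K_j$ compact. Then $bP\setminus H$ is the union of the projections of the closed sets $\overline{F_j}\cup(K_j\times X)\subseteq bP\times X$. Both Menger and analytic spaces are stable under products with metrizable compacta, closed subspaces, continuous images and countable unions.
\end{proof}

\section{Technical lemmata}

Let $h:Y\to\RR^\omega$ be continuous and let $\lambda(t)=\min\{1,\max\{0,t\}\}$. For $s\in S$ define a continuous function $g_s:Y\to[0,1]$ by
$$g_s(y)=\prod_{i<|s|}\lambda\big(h_i(y)-s(i)+1\big);$$
in particular $g_\emptyset=1$. The following properties are immediate.
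\begin{itemize}
\item[(G1)] If $s(i)\le h_i(y)$ for all $i<|s|$, then $g_s(y)=1$.
\item[(G2)] If $g_s(y)\ne0$, then $s(i)<h_i(y)+1$ for all $i<|s|$.
\item[(G3)] $g_s\ge g_{s\cat0}\ge g_{s\cat1}\ge\cdots$, and $g_{s\cat k}\to0$ pointwise as $k\to\infty$.
\end{itemize}

\begin{lemma}\label{locfin}
If $T$ is a well-founded tree, then $g_T=\sum_{s\in T}g_s$ belongs to $C(Y)$.
\end{lemma}
\begin{proof}
Fix $y\in Y$. The tree
$$T'=\{s\in T:s(i)<h_i(y)+2\text{ for all }i<|s|\}$$
is well-founded and finitely branching, hence finite. Choose $m$ greater than the lengths of its nodes, and let $W=\{z\in Y:h_i(z)<h_i(y)+1\text{ for }i<m\}$. If $s\in T$ and $g_s$ is not identically zero on $W$, then $s|\min\{|s|,m\}\in T'$ by (G2). This forces $|s|<m$ and $s\in T'$. So the sum is finite on the neighborhood $W$ of $y$.
\end{proof}

For the next lemma, fix also a subset $H$ of a Polish space $P$ and a surjection $\Phi:H\to C(Y)$. An \textit{$s$-tree} is a well-founded tree each node of which is an initial segment or an extension of $s$.

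\begin{defin}
A set $U\subseteq P$ is \textit{$s$-large} if for every $s$-tree $T$ there is $p\in U\cap H$ with $\Phi(p)\ge g_T$.
\end{defin}

By Lemma \ref{locfin}, $P$ is $\emptyset$-large. Since every $s\cat k$-tree is an $s$-tree, an $s$-large set is $s\cat k$-large for all $k$.

\begin{lemma}\label{point}
If $U$ is $s$-large, then there is $p\in U\cap H$ each neighborhood of which is $s\cat k$-large for almost all $k$.
\end{lemma}
\begin{proof}
Otherwise $U\cap H$ is covered by open sets $V_j$, $j\in\omega$, each of which fails to be $s\cat k$-large for infinitely many $k$. Choose $k_0<k_1<\cdots$ and $s\cat k_j$-trees $T_j$ such that no $p\in V_j\cap H$ satisfies $\Phi(p)\ge g_{T_j}$. Let $T=\bigcup_jT_j$. The numbers $k_j$ are distinct, so an infinite branch of $T$ would be a branch of a single $T_j$. Hence $T$ is an $s$-tree. Take $p\in U\cap H$ with $\Phi(p)\ge g_T$, and $j$ with $p\in V_j$. Since $g_T\ge g_{T_j}$, we have a contradiction.
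\end{proof}

\begin{prop}\label{key}
Let $X$ be metrizable, let $H\subseteq P$ be a co-$X$ set, and let $\Phi:H\to C(Y)$ be a surjection. Suppose that $p\mapsto\Phi(p)(y)$ is continuous for all $y$ in a dense set $D\subseteq Y$. Then $X$ dominates $Y$.
\end{prop}
\begin{proof}
Fix a complete metric on $P$, and closed sets $F_0\subseteq F_1\subseteq\cdots$ in $P\times X$ whose union projects onto $P\setminus H$. Let $h:Y\to[0,\infty)^\omega$ be continuous. We shall find functions $f_s$ satisfying \eqref{goal}.

First we construct, for $s\in S$, an open $s$-large set $U_s\subseteq P$, a point $p_s\in U_s\cap H$ and a number $k_s\in\omega$ such that:
\begin{enumerate}[(i)]
\item $U_{s\cat k}\subseteq U_s$ for all $k$;
\item $\diam U_{s\cat k}\le2^{-|s|}$ for $k\ge k_s$;
\item each neighborhood of $p_s$ contains $\overline{U_{s\cat k}}$ for almost all $k$.
\end{enumerate}
Start with $U_\emptyset=P$. Given $U_s$, take $p_s$ from Lemma \ref{point}. Let $B_0\supseteq B_1\supseteq\cdots$ be a base at $p_s$ consisting of open subsets of $U_s$ of diameter at most $2^{-|s|}$. Choose $l_0<l_1<\cdots$ so that $B_i$ is $s\cat k$-large for all $k\ge l_i$. Put $k_s=l_0$ and
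$$U_{s\cat k}=\begin{cases}U_s&\text{if }k<l_0,\\ B_i&\text{if }l_i\le k<l_{i+1}.\end{cases}$$
This completes the construction.

For $x\in X$ let $\kappa_s(x)$ be the least $l\ge k_s$ such that
$$\big(\overline{U_{s\cat k}}\times\{x\}\big)\cap F_{|s|}=\emptyset\quad\text{for all }k\ge l.$$
Since $p_s\in H$, the point $(p_s,x)$ has a neighborhood $V\times W$ missing $F_{|s|}$. By (iii), $\kappa_s$ is well defined and bounded on $W$. Lemma \ref{majorant}(i) gives $f_s\in C(X)$ with $f_s\ge\kappa_s$.

Fix $y\in Y$ and put $b=b_y$. If $b(n)<k_{b|n}$ for almost all $n$, then any $x\in X$ witnesses \eqref{goal}. Otherwise, by (i) and (ii), the diameters of the decreasing nonempty sets $U_{b|n}$ tend to $0$. Let $p$ be the unique point of $\bigcap_n\overline{U_{b|n}}$.

We claim that $p\notin H$. The initial segments of $b|n$ form a $(b|n)$-tree, so there are $q_n\in U_{b|n}\cap H$ with $\Phi(q_n)\ge\sum_{i\le n}g_{b|i}$. Clearly $q_n\to p$. If $p\in H$, then for every $m$ the inequality
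$$\Phi(p)\ge\sum_{i\le m}g_{b|i}$$
holds on $D$, and hence on $Y$. By (G1) we get $\Phi(p)(y)\ge m+1$ for every $m$, which is absurd.

Consequently $(p,x)\in F_j$ for some $x\in X$ and $j\in\omega$. For $n\ge j$ we have $(p,x)\in F_n$ and $p\in\overline{U_{(b|n)\cat b(n)}}$. Therefore $b(n)<\kappa_{b|n}(x)\le f_{b|n}(x)$. This proves \eqref{goal}, and Corollary \ref{criterion} applies.
\end{proof}

The functions $g_T$ also produce complicated closed sets in function spaces.

\begin{lemma}\label{coanalytic}
Let $Y$ be a separable metrizable non-Menger space and let $D=\{d_n:n\in\omega\}$ be dense in $Y$. For every coanalytic $A\subseteq2^\omega$ there is an embedding $\Theta:2^\omega\to\RR^D$ with $\Theta^{-1}(C_D(Y))=A$.
\end{lemma}
\begin{proof}
Take open covers $(U_{n,k})_{k\in\omega}$ of $Y$, $n\in\omega$, such that for no $c\in\omega^\omega$ do the sets $U_{n,k}$ with $n\in\omega$ and $k\le c(n)$ cover $Y$. Lemma \ref{majorant}(ii) gives a continuous $h:Y\to\RR^\omega$ such that
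\begin{equation}\label{everywhere}
\forall b\in\omega^\omega\ \ \exists y\in Y\ \ \forall n\quad b(n)\le h_n(y).
\end{equation}
Adding constants to the functions $h_n$ preserves \eqref{everywhere}, so we may assume that $h_n(d_n)=-1$. By (G2), $g_s(d_n)=0$ whenever $|s|>n$, and only finitely many $g_s$ are nonzero at $d_n$.

Since $A$ is coanalytic, there are trees $T_z$, $z\in2^\omega$, such that each set $\{z:s\in T_z\}$ is clopen, and $T_z$ is well-founded if and only if $z\in A$ (see \cite[25.A and 27.A]{Ke}). Identify $2^\omega$ with the ternary Cantor set in $\RR$ and put
$$\Theta(z)(d)=z+\sum_{s\in T_z}g_s(d),\qquad d\in D.$$
This map is continuous, and $\Theta(z)(d_0)=z+1$. Hence it is an embedding.

If $z\in A$, then $\Theta(z)\in C_D(Y)$ by Lemma \ref{locfin}. If $z\notin A$, take an infinite branch $b$ of $T_z$ and a point $y$ as in \eqref{everywhere}. A continuous extension $g$ of $\Theta(z)$ would satisfy $g\ge z+\sum_{i<m}g_{b|i}$ on $D$, hence on $Y$. By (G1), $g(y)\ge z+m$ for all $m$, which is impossible.
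\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{dom}]
By Corollary \ref{transfer}, it is enough to prove that $X$ dominates $Y$. In case (a) this follows from Propositions \ref{param} and \ref{key}.

In case (b), let $\psi:C_p(Y)\to C_p(X)$ be an embedding and let $h:Y\to[0,\infty)^\omega$ be continuous. For $s\in S$ and $k\in\omega$ consider the cozero set
$$W_{s,k}=\bigcap_{m\le|s|}\big\{x\in X:|\psi(g_{s|m}-g_{s\cat k})(x)-\psi(g_{s|m})(x)|<2^{-|s|}\big\}.$$
By (G3) and the continuity of $\psi$, the sets $W_{s,k}$, $k\in\omega$, cover $X$. Choose $f_s\in C(X)$ with $f_s(x)\ge\min\{k:x\in W_{s,k}\}$. We verify \eqref{goal}.

Fix $y\in Y$ and put $b=b_y$. Since $g_{b|m}(y)=1$ for all $m$, the sequence $(g_{b|m})_m$ does not converge to $0$. As $\psi$ is an embedding, there is $x\in X$ with
\begin{equation}\label{nonconv}
\psi(g_{b|m})(x)\not\to\psi(0)(x).
\end{equation}
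Suppose that $b(n)>f_{b|n}(x)$ for infinitely many $n$. For each $m$ we can then choose $n\ge m$ and $k\le b(n)$ with $x\in W_{b|n,k}$. The function $u_m=g_{b|m}-g_{(b|n)\cat k}$ satisfies
\begin{equation}\label{close}
|\psi(u_m)(x)-\psi(g_{b|m})(x)|<2^{-m}.
\end{equation}
By (G3), $g_{b|m}\ge g_{(b|n)\cat k}\ge g_{b|(n+1)}$, and so
$$0\le u_m\le g_{b|m}-\inf_i g_{b|i}.$$
The sequence $(g_{b|m})_m$ decreases, hence $u_m\to0$ pointwise and $\psi(u_m)(x)\to\psi(0)(x)$. Together with \eqref{close}, this contradicts \eqref{nonconv}. Thus \eqref{goal} holds, and Corollary \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The identity $C_k(X)\to C_p(X)$ is continuous, so in either case $C_p(Y)$ is a continuous image of $C_k(X)$. The space $X$ is Lindel\"of and metrizable, hence separable. By Theorem \ref{dom}(a), $Y$ has the projective version of the property in question. By Proposition \ref{param}, $C_p(Y)$ has a countable network. So $Y$ is Lindel\"of, and Lemma \ref{comb} finishes the proof.
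\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The implication (i)$\Rightarrow$(ii) follows from Proposition \ref{param} and Lemma \ref{remainder}.

(ii)$\Rightarrow$(iii). Let $C_p(X)$ be a continuous image of $K\setminus M$, where $K$ is a metrizable compactum and $M\subseteq K$ is Menger. Adding an isolated point to $K$ and $M$, we may assume $M\ne\emptyset$. The set $\{(z,z):z\in M\}$ is closed in $K\times M$, so $K\setminus M$ is a co-$M$ set. If $C_p(X)$ mapped continuously onto $C_p(\omega^\omega)$, then $M$ would dominate $\omega^\omega$ by Proposition \ref{key}. This contradicts Corollary \ref{transfer}, because $\omega^\omega$ is not Menger.

(iii)$\Rightarrow$(i). By Proposition \ref{param} and Lemma \ref{remainder}, $C_p(\omega^\omega)$ is a continuous image of a coanalytic subset of a metrizable compactum. That compactum is a continuous image of $2^\omega$, so $C_p(\omega^\omega)$ is a continuous image of a coanalytic set $A\subseteq2^\omega$. If $X$ is not Menger, then Lemmata \ref{coanalytic} and \ref{Dugundji} give a continuous map of $C_p(X)$ onto $C_p(\omega^\omega)$.
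\end{proof}

\begin{rem}
If $X$ and $Y$ are both separable metrizable, Theorem \ref{main} holds even for Borel surjections $\varphi:C_p(X)\to C_p(Y)$. Indeed, take $H\subseteq P$ and $\Psi$ from Proposition \ref{param}, and a countable dense set $D\subseteq Y$. The Borel map $H\ni p\mapsto\varphi(\Psi(p))\upharpoonright D$ extends to a Borel map $P\to\RR^D$, which is continuous in some finer Polish topology on $P$ \cite[12.2 and 13.11]{Ke}. In this topology $H$ is still a co-$X$ set, and Proposition \ref{key} applies.
\end{rem}

\section{Non-metrizable spaces}

\subsection{Continuous surjections}

The countable spaces in the next proof are those of Lutzer, van Mill and Pol \cite{LMP}.

\begin{proof}[Proof of Proposition \ref{countable}]
The space $C_p(Y)$ has a countable network, so it is a continuous image of some $A\subseteq2^\omega$. Let $D=2^{<\omega}$, and let $B_z=\{z|n:n\in\omega\}$ for $z\in2^\omega$. Topologize $D\cup A$ so that the points of $D$ are isolated and the basic neighborhoods of $z\in A$ consist of $z$ and a cofinite part of $B_z$. Let $K=D\cup A\cup\{\infty\}$ be the one-point compactification of this space, and let $N=D\cup\{\infty\}$.

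Let $\Theta(z)\in\RR^D$ be the characteristic function of $B_z$. Then $\Theta$ is an embedding of $2^\omega$. If $z\in A$, the set $B_z\cup\{z\}$ is clopen in $K$, so $\Theta(z)$ extends continuously over $K$. If $z\notin A$, then $\infty$ lies in the closures of both $B_z$ and $D\setminus B_z$, so $\Theta(z)$ does not extend continuously over $N$. Thus $\Theta^{-1}(C_D(K))=\Theta^{-1}(C_D(N))=A$, and Lemma \ref{Dugundji} applies.
\end{proof}

\subsection{Linear surjections}

Zdomskyy \cite{Z1} proved that under $\mathfrak u<\mathfrak g$ every Menger subspace of $2^\omega$ is Scheepers. The same follows for all separable metrizable spaces, since they are perfect images of subspaces of $2^\omega$ and perfect preimages of Menger spaces are Menger. Part (a) of Theorem \ref{indep} is a simple consequence, in the spirit of \cite{Z2}.

\begin{proof}[Proof of Theorem \ref{indep}(a)]
Let $\varphi:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection. For $y\in Y$ there are a nonempty finite $E_y\subseteq X$ and $\delta_y>0$ such that $|\varphi(f)(y)-\varphi(f')(y)|\le1$ whenever $|f-f'|\le\delta_y$ on $E_y$. Subdividing the segment from $0$ to $f$, we obtain
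$$|\varphi(f)(y)|\le|\varphi(0)(y)|+1+\delta_y^{-1}\max_{x\in E_y}|f(x)|.$$
Given a continuous $h:Y\to\RR^\omega$, write $h_n=\varphi(f_n)$ and put $\hat h_n=n(1+|f_n|)$. Then $h_n(y)\le\max_{x\in E_y}\hat h_n(x)$ for almost all $n$. Hence, for every $c$, the set $I_y(h,c)$ contains almost all elements of $\bigcap_{x\in E_y}I_x(\hat h,c)$. By Zdomskyy's theorem $X$ is projectively Scheepers, so $Y$ is projectively Menger by Lemma \ref{comb}.
\end{proof}

We turn to part (b), and assume $\cov(\mathcal M)=\mathfrak c$. As in the usual constructions of Menger sets with a non-Menger product, we take a Luzin-type set $Y$ and enlarge it in two ways to a Menger space. The additional task is to topologize the enlargements so that every continuous function on $Y$ is the sum of two functions, one extendable over each of them.

Let $\Sigma=\omega\times\{0,1\}$ and consider the metrizable compactum
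$$Z=\big((\omega+1)\times\{0,1\}\big)^\omega\supseteq\Sigma^\omega.$$
We write the terms of a finite or infinite sequence $z$ as $z(n)=(z'(n),z''(n))$. For $u\in\Sigma^{<\omega}$, let $[u]$ be the clopen set of all $z\in Z$ extending $u$. For $c\in\omega^\omega$ and $i\in\{0,1\}$ put
\begin{align*}
B(u,c)&=\{z\in[u]\cap\Sigma^\omega:z'(n)\ge c(n)\text{ for all }n\ge|u|\},\\
Q_i(u)&=\{z\in[u]:z''(n)=i\text{ for all }n\ge|u|\},
\end{align*}
and let $Q_i=\bigcup\{Q_i(u):u\in\Sigma^{<\omega}\}$. Each $B(u,c)$ is homeomorphic to $\omega^\omega$, each $Q_i(u)$ is compact, and $Q_0\cap Q_1=\emptyset$.

Call a subset of $Z$ \textit{thick} if it meets every $B(u,c)$. The space $B(u,c)$ has a base consisting of sets $B(w,c)$, so a thick set has dense trace on it. The sets $Z\setminus Q_i(u)$ are open and thick.

Enumerate the thick open subsets of $Z$ as $(O_\alpha)_{\alpha<\mathfrak c}$ and the sets $B(u,c)$ as $(B_\alpha)_{\alpha<\mathfrak c}$. Since $\cov(\mathcal M)=\mathfrak c$, we can choose
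$$y_\alpha\in\Big(B_\alpha\cap\bigcap_{\beta\le\alpha}O_\beta\Big)\setminus(Q_0\cup Q_1).$$
The set $Y=\{y_\alpha:\alpha<\mathfrak c\}\subseteq\Sigma^\omega$ is thick, and
\begin{equation}\label{Luzin}
|Y\setminus O|<\mathfrak c\quad\text{for every thick open }O\subseteq Z.
\end{equation}
As $Y$ meets every $B(\emptyset,c)$, Lemma \ref{comb} applied to $h(y)=y'$ shows that $Y$ is not Menger.

A \textit{front} is a set $\mathcal F\subseteq\Sigma^{<\omega}$ of pairwise incomparable sequences such that $Y\subseteq\bigcup_{v\in\mathcal F}[v]$. For a front $\mathcal F$, a function $r:\mathcal F\to\RR$ and $i\in\{0,1\}$, define $e^i_r:Z\to\RR$ by
$$e^i_r(z)=\begin{cases}r(v)&\text{if $z\in[v]$ and $z''(|v|)\ne i$ for some }v\in\mathcal F,\\0&\text{otherwise.}\end{cases}$$
This function is continuous on $Y$, and $e^0_r+e^1_r=r(v)$ on $[v]$ for $v\in\mathcal F$. It is also constant on each $Q_i(u)$: there the first case requires $|v|<|u|$, and so it depends only on $u$.

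Give $X_i=Y\cup Q_i$ the weakest topology in which the inclusion into $Z$ and all the functions $e^i_r$ (for all fronts) are continuous. This is a Tychonoff topology, and on $Y$ and on each $Q_i(u)$ it agrees with the topology inherited from $Z$. In particular, $X_i$ has a countable network.

\begin{lemma}\label{thick}
If $O$ is open in $X_i$ and $Q_i\subseteq O$, then $|Y\setminus O|<\mathfrak c$.
\end{lemma}
\begin{proof}
By \eqref{Luzin}, it suffices to show that $\bigcup\{[w]:[w]\cap Y\subseteq O\}$ is thick. Fix $u$ and $c$. Let $q\in Q_i(u)$ be given by $q(n)=(c(n),i)$ for $n\ge|u|$. There are $m\ge|u|$ and finitely many functions $e_j=e^i_{r_j}$ with fronts $\mathcal F_j$, $j<l$, such that
\begin{equation}\label{nbhd}
\{z\in X_i\cap[q|m]:e_j(z)=e_j(q)\text{ for all }j<l\}\subseteq O.
\end{equation}
Put $\mathcal G=\bigcup_{j<l}\mathcal F_j$. Call an extension $w\in\Sigma^{<\omega}$ of $q|m$ \textit{good} if, whenever $m\le n<|w|$,
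$$w'(n)\ge c(n)\qquad\text{and}\qquad\big(w|n\in\mathcal G\ \Rightarrow\ w''(n)=i\big).$$
Let $J(w)$ be the set of $j<l$ such that $\mathcal F_j$ contains a proper initial segment of $w$. The sequence $q|m$ is good, so we can fix a good $w$ with $|J(w)|$ maximal.

We claim that $J(w)=\{0,\dots,l-1\}$. Suppose that some $j_0<l$ is missing, and pick $y\in Y\cap B(w,c)$. The initial segment of $y$ lying in $\mathcal F_{j_0}$ has length at least $|w|$. Hence there is a least $n\ge|w|$ with $y|n\in\mathcal G$, say $y|n\in\mathcal F_j$. The members of $\mathcal F_j$ are incomparable, so $j\notin J(w)$. Now $\tilde w=(y|n)\cat(c(n),i)$ is good and $J(\tilde w)\supseteq J(w)\cup\{j\}$. This contradicts maximality and proves the claim.

Fix $j<l$ and let $v\in\mathcal F_j$ be a proper initial segment of $w$. If $|v|<m$, then $e_j$ is constant on $[q|m]$. If $|v|\ge m$, then $e_j$ vanishes on $[w]$, because $w$ is good. In this case $e_j(q)=0$ as well: by incomparability $\mathcal F_j$ contains no initial segment of $q$ of length less than $m$, and $q''(n)=i$ for $n\ge m$. In both cases $e_j=e_j(q)$ on $[w]$. By \eqref{nbhd}, $[w]\cap Y\subseteq O$. Since $w$ is good, $[w]$ meets $B(u,c)$.
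\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}(b)]
First we check that $X_i$ is Menger. Given open covers $\mathscr U_n$, use finite subfamilies of those with even indices to cover the countably many compact sets $Q_i(u)$. By Lemma \ref{thick}, what remains is a subspace of $Y$ of cardinality less than $\mathfrak c=\cov(\mathcal M)\le\mathfrak d$. It is Menger by Lemma \ref{comb}, so it can be covered using finite subfamilies of the covers with odd indices. Thus $X=X_0\oplus X_1$ is a Menger space with a countable network.

Identify $C_p(X)$ with $C_p(X_0)\times C_p(X_1)$ and define a continuous linear map $\varphi:C_p(X)\to C_p(Y)$ by
$$\varphi(f_0,f_1)=(f_0\upharpoonright Y)+(f_1\upharpoonright Y).$$

To see that $\varphi$ is onto, let $g\in C(Y)$. As $Y$ is separable, metrizable and zero-dimensional, we can write $g=\sum_n\gamma_n$, where each $\gamma_n$ is locally constant and $|\gamma_n|\le2^{-n}$ for $n\ge1$. The minimal sequences $v$ such that $\gamma_n$ is constant on the (nonempty) set $[v]\cap Y$ form a front. Let $r_n(v)$ be the constant value. The series $f_i=\sum_ne^i_{r_n}$ converges uniformly, so $f_i\in C(X_i)$, and $\varphi(f_0,f_1)=g$.

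To see that $\varphi$ is open, let $E\subseteq Z$ be finite and let $\varepsilon>0$. Suppose that $g=\varphi(f_0,f_1)$ satisfies $|g|<\varepsilon$ on $E\cap Y$. Since $X_0\cap Q_1=\emptyset$, there is $f\in C(Z)$ equal to $f_0$ on $E\cap X_0$ and to $-f_1$ on $E\cap Q_1$. Then $g=\varphi(f_0-f,f_1+f)$, where $f_0-f=0$ on $E\cap X_0$ and $|f_1+f|<\varepsilon$ on $E\cap X_1$. So $\varphi$ maps neighborhoods of $0$ to neighborhoods of $0$.
\end{proof}

It remains to justify the last assertion of Theorem \ref{indep}. In the statement considered there, $Y$ has a countable network and is therefore Lindel\"of. By part (a) and Lemma \ref{comb}, the statement holds under $\mathfrak u<\mathfrak g$, which is consistent with \textsf{ZFC} \cite{BL}. By part (b), it fails under the Continuum Hypothesis.

\end{document}
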